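\documentclass[a4paper,10pt]{article}
\usepackage{anysize}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Regulating Hartshorne's theorem by linear algebra}
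\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetti, Bolognese and Varbaro bounded from below the connectivity of the dual graph of an arithmetically Gorenstein scheme, in terms of the regularities or the degrees of its components. We give a short proof of both bounds, by linear algebra on the generic fiber of a Noether normalization. The proof uses neither liaison, nor the subadditivity of regularity for curves, nor the Gruson--Lazarsfeld--Peskine theorem.
\end{abstract}

\section{Introduction}

The \emph{dual graph} of a projective scheme records which pairs of its components meet in codimension one. For arithmetically Cohen--Macaulay schemes this graph is connected, by a theorem of Hartshorne \cite{Ha}. For arithmetically Gorenstein schemes it stays connected even after several vertices are deleted. Benedetti and Varbaro \cite{BV} discovered this for subspace arrangements, and the general statement is due to Benedetti, Bolognese and Varbaro \cite{BBV}:

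\medskip
\noindent{\bf Main Theorem} (Theorem \ref{thm:weights} \& Corollary \ref{cor:main})
Suppose that $X\subset\PP^n$ is arithmetically Gorenstein, with $\reg X=r+1$. Then the dual graph of $X$ is
\begin{compactenum}[\rm (A)]
\item $\lfloor\frac{r+r'-1}{r'}\rfloor$-connected, if no primary component has regularity larger than $r'$;
\item $\lfloor\frac{r+D-1}{D}\rfloor$-connected, if $X$ is reduced and no component has degree larger than $D$.
\end{compactenum}
\medskip

The proof in \cite{BBV} rests on four results:
\begin{compactenum}[(1)]
\item a Bertini-type reduction to curves that preserves the dual graph \cite{BV};
\item the subadditivity of regularity for curves, deduced from Caviglia's theorem on tensor products \cite{Cav};
\item Schenzel's duality between the deficiency modules of linked curves \cite{Sc};
\item for part (B), the Gruson--Lazarsfeld--Peskine bound on the regularity of integral curves \cite{GLP}.
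\end{compactenum}
The weighted version of (B) in \cite{DV} is obtained along the same lines, and the extension of \cite{BV} to quasi-Gorenstein arrangements in \cite{VY} also goes through liaison.

Here we do without all four. Project $X$ finitely onto a projective space. The generic fiber is a finite scheme, on which the polynomials of degree $<r$ satisfy exactly one linear relation, $\sigma=0$. Suppose that a set $B$ of components separates the others into two groups. Then a form of degree $<r$ that vanishes on $B$ satisfies the relation on each group \emph{separately}, because the contribution of one group is a rational function with negative degree and no poles. So these forms cannot span all polynomials of degree $<r$ that vanish on the fiber of $B$ (Proposition \ref{prp:key}). But they do span them if the regularities in $B$ add up to less than $r$, as one sees by multiplying equations of the single components. Part (B) comes from the same argument: once some roots are adjoined to the base, a reduced component of degree $e$ behaves like a union of $e$ linear spaces.

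Several ingredients are classical. The relation $\sigma=0$ is the Cayley--Bacharach relation \cite{DGO}, and $\sigma$ is a trace in the sense of Scheja and Storch \cite{SS}. The ``no poles'' step combines the usual proof of Abel's theorem on traces, cf.~\cite{Gr}, with Hartshorne's idea of extending across codimension two. Lemma \ref{lem:product} is an affine version of a special case of results by Conca--Herzog \cite[Theorem 2.5]{CH} and Sidman \cite{Si}; we prove it directly, without syzygies. The plan of adding up the contributions of the deleted components comes from \cite{BV,BBV}.

An Appendix treats part (B) over imperfect fields. There a reduced scheme need not be geometrically reduced, so that \cite{GLP} does not apply either. Readers who work over a perfect field can skip it.

\begin{remark}\label{rem:convention}
As in \cite{DV}, we ask a $k$-connected graph to have at least $k$ vertices. The glossary of \cite{BBV} asks for $k+1$, but the proof there concerns only the deletion of vertices, and with that extra clause the statement has exceptions. For two smooth conics in $\PP^2$ one has $r=3$ and $r'=D=2$, so $k=2$, while the dual graph is a single edge. The two conventions disagree only on the complete graph $K_k$. By Corollary \ref{cor:main}, this exception cannot occur if $r'$ (respectively, $D$) divides $r$.
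\end{remark}

\section{Glossary}

As in \cite{BBV}, the field $\K$ is infinite, and $r,r',D$ are positive integers. We write $S$ for the coordinate ring of $\PP^n$, $I$ for the saturated ideal of $X$, and we set $R=S/I$ and $d=\dim R$. The \emph{regularity} of a finite graded $S$-module $M$ is the largest $j-i$ such that $\Tor_i^S(M,\K)_j\ne0$. One has $\reg X=\reg I=\reg R+1$.

Throughout, $R$ is Gorenstein of regularity $r$. In its primary decomposition $I=Q_1\cap\dots\cap Q_s$, every $S/Q_i$ has dimension $d$; the scheme $X_i$ defined by $Q_i$ is a \emph{primary component}. The \emph{dual graph} $G(X)$ has vertices $1,\dots,s$, and $i\neq j$ are adjacent unless $\dim S/(Q_i+Q_j)\le d-2$. A set $B$ of vertices \emph{disconnects} $G(X)$ if the other vertices split into two nonempty sets with no edge between them. The graph is \emph{$k$-connected} if $s\ge k$ and every disconnecting set has at least $k$ elements.

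\medskip
\noindent\textbf{The projection.} Choose general coordinates, write $S=\K[x_1,\dots,x_d,z_1,\dots,z_c]$, and set $P=\K[x]$. The linear space $\{x=0\}$ misses $X$, so $R$ is finite over $P$. It also misses a tangent space at a smooth point of each reduced irreducible component of $X$ over $\overline\K$. So the projection from it is separable on these components; that is,
\begin{equation}\label{eq:sep}
\text{the zeros of the ideal } I\,\K(x)[z] \text{ have coordinates that are separable over } \overline\K(x).
\end{equation}
We use two textbook facts, for which see \cite[Chapter 4]{Ei} and \cite[Chapters 2--4]{BH}.
\begin{compactitem}
\item[(F1)] A graded $S$-module that is finite over $P$ has the same regularity over $P$ and over $S$.
\item[(F2)] $R$ is free over $P$. The algebra $R/(x)$ vanishes in degrees $>r$, its part of degree $r$ is one-dimensional, and multiplication into that part is a perfect pairing.
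\end{compactitem}

\section{From components to points}

Let $F$ be a field, and let $V_m\subset F[z]$ be the space of polynomials of degree $\le m$. For an ideal $\fa\subset F[z]$ we put $\fa_m=\fa\cap V_m$. The product of two subspaces is the span of the products of their elements. The \emph{top} of a polynomial is its homogeneous part of highest degree.

We call $\fa$ \emph{$m$-full} if every monomial of degree $m$ is the top of an element of $\fa$, or equivalently, if $V_{m-1}$ maps onto $F[z]/\fa$. Such an ideal is also $(m+1)$-full, and by cancelling tops one sees that
\begin{equation}\label{eq:step}
\fa_{m+1}=V_1\,\fa_m .
\end{equation}

\begin{lemma}[cf.~\cite{CH,Si}]\label{lem:product}
If $\fa$ is $a$-full and $\fb$ is $b$-full, then $\fa\fb$ is $(a+b)$-full and $(\fa\fb)_{a+b}=\fa_a\fb_b$.
\end{lemma}

\begin{proof}
The first claim holds because tops multiply. For the second, put $W=\fa_a\fb_b$. It suffices to show that
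\begin{equation}\label{eq:nodrop}
V_1W\cap V_{a+b}=W.
\end{equation}
Indeed, with $a+t$ in place of $a$, this reads $V_{t+1}W\cap V_{a+b+t}=V_tW$ by \eqref{eq:step}. Hence $V_tW\cap V_{a+b}=W$ for all $t$, and the union of the spaces $V_tW$ is $\fa\fb$.

The space $V_1W/W$ is spanned by the products $f z_j g$, where the tops of $f\in\fa$ and $g\in\fb$ are monomials of degrees $a$ and $b$. Label such a product by a word of length $a+b+1$: the variables in the top of $f$, then $z_j$, then the variables in the top of $g$. If $fz_j$ and $f'z_{j'}$ have the same top, their difference lies in $\fa_a$, so $fz_jg\equiv f'z_{j'}g$ modulo $W$. The same holds on the side of $g$. Thus the class of the product depends only on its word, and it does not change if we permute the first $a+1$ letters, or the last $b+1$ letters. These permutations include all adjacent transpositions. So $V_1W/W$ is spanned by one product for each monomial of degree $a+b+1$. The tops of these products are linearly independent, and \eqref{eq:nodrop} follows.
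\end{proof}

Now let $F$ be the fraction field of an $\NN$-graded domain $T$. A \emph{form} is a homogeneous element of $T[z]$, where each $z_j$ has degree $1$. Note that the degree of a form counts also the degrees of its coefficients. In particular, forms of degree $\le m$ belong to $V_m$.

\begin{definition}
An ideal $\fa\subset F[z]$ is \emph{$m$-liftable} (over $T$) if it is $m$-full and $\fa_m$ is spanned over $F$ by forms of degree $\le m$.
\end{definition}

The unit ideal is $0$-liftable. From Lemma \ref{lem:product} and \eqref{eq:step} we get at once:

\begin{corollary}\label{cor:product}
If $\fa_i$ is $m_i$-liftable for each $i$ in a finite set, then $\prod\fa_i$ is $m$-liftable for all $m\ge\sum m_i$.
\end{corollary}

For part (A) we will simply take $T=P$, while part (B) needs a larger ring. Let us call $T$ \emph{admissible} if it is a Noetherian normal $\NN$-graded domain that contains $P$ as a graded subring, and if homogeneous ideals of height $\ge2$ in $P$ generate ideals of height $\ge2$ in $T$. By going-down, the last condition is automatic when $T$ is finite over $P$.

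Given an admissible $T$, set $\fq_i=Q_iF[z]$. This ideal has colength $\operatorname{rank}_P S/Q_i=\deg X_i$. The ideals $Q_i\,\K(x)[z]$ are primary to distinct maximal ideals, so the $\fq_i$ are pairwise comaximal, and
\begin{equation}\label{eq:crt}
R_F:=F[z]/IF[z]=F[z]/\fq_1\times\dots\times F[z]/\fq_s .
\end{equation}

\begin{lemma}\label{lem:components}
\leavevmode
\begin{compactenum}[\rm (1)]
\item Over $T=P$, each $\fq_i$ is $(\reg X_i)$-liftable.
\item If $X$ is reduced, there is an admissible $T$ over which each $\fq_i$ is $(\deg X_i)$-liftable.
\end{compactenum}
\end{lemma}

\begin{proof}
\textsc{Part} (1): Put $m=\reg X_i$ and $M=S/Q_i$. By (F1), the $P$-module $M$ has generators of degree $\le m-1$ and relations of degree $\le m$. So $M$ is generated by the monomials in $z$ of degree $\le m-1$, and $\fq_i$ is $m$-full. Let $L\subset S$ be the free $P$-module on the monomials in $z$ of degree $\le m$. The surjection $L\to M$ gives an exact sequence
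\[\Tor_1^P(M,\K)\longrightarrow (Q_i\cap L)\otimes_P\K\longrightarrow L\otimes_P\K,\]
whose outer terms vanish in degrees $>m$. So $Q_i\cap L$ is generated by forms of degree $\le m$. These span $(Q_i\cap L)\otimes_PF=(\fq_i)_m$.

\medskip
\noindent\textsc{Part} (2): We assume that $\K$ is perfect; the other case is in the Appendix. Since $R$ is finite over $P$, for each $j$ the ideal $I$ contains a form $g_j\in P[z_j]$ that is monic in $z_j$. Adjoin to $P$ all roots of all the $g_j$, as elements of degree $1$. (To adjoin one root of a monic form $g$ to a graded domain $U$, divide $U[t]/(g(t))$ by a minimal prime; this prime is homogeneous and meets $U$ in zero.) Let $T$ be the normalization of the resulting domain. It is $\NN$-graded and finite over $P$, hence admissible.

Since $X$ is reduced, $\K(x)[z]/Q_i\,\K(x)[z]$ is a field, and by \eqref{eq:sep} it is separable over $\K(x)$. So $\fq_i$ is the product of $\deg X_i$ distinct ideals of the type
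\[(z_1-\alpha_1,\ \dots,\ z_c-\alpha_c),\]
where $\alpha_j\in T$ is a root of $g_j$. Each $z_j-\alpha_j$ is a form of degree $1$, so these ideals are $1$-liftable. Now apply Corollary \ref{cor:product}.
\end{proof}

\begin{example}
Liftability is stronger than fullness. For $a\ge2$, the ideal $Q=(z_1,z_2)^2+(x_1^az_2-x_2^az_1)$ defines a double line in $\PP^3$. Its extension $\fq$ to $\K(x)[z]$ has colength $2$ and is $2$-full. But all forms of degree $\le a$ in $\fq$ lie in $(z_1,z_2)^2$, so $\fq$ is not $a$-liftable over $P$.
\end{example}

\section{From points to graphs}

By (F2), $R$ has a $P$-basis of monomials in $z$, one of degree $r$ and all others of smaller degree. Let $\sigma\colon R\to P$ pick the coefficient of the basis element of degree $r$. This map is $P$-linear and lowers degrees by $r$. Given an admissible $T$, we extend it linearly to $\sigma\colon R_F\to F$, and we apply it to polynomials through their classes. It has two properties.
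\begin{compactitem}
\item[(a)] \emph{The kernel of $\sigma$ is the image of $V_{r-1}$.} Indeed, $\sigma$ kills all monomials of degree $<r$, and its kernel is spanned by the basis monomials of degree $<r$.
\item[(b)] \emph{No factor of \eqref{eq:crt} is killed by $\sigma$.} Indeed, by (F2) the determinant of the pairing $(u,v)\mapsto\sigma(uv)$ on $R$ is nonzero modulo $(x)$. So the pairing is perfect on $R_F$, and $\ker\sigma$ contains no nonzero ideal.
\end{compactitem}

\begin{proposition}\label{prp:key}
Let $T$ be admissible. If $B$ disconnects $G(X)$, then $\fb=\prod_{i\in B}\fq_i$ is not $(r-1)$-liftable.
\end{proposition}

\begin{proof}
Split the vertices outside $B$ into two nonempty sets $A$, $A'$ with no edge between them. Let $\varepsilon\in R_F$ be equal to $1$ in the factors indexed by $A$, and to $0$ in the others. It suffices to show that the linear map $f\mapsto\sigma(\varepsilon f)$ is nonzero on $\fb_{r-1}$, but kills all forms of degree $\le r-1$ in $\fb$.

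\medskip
\noindent\textsc{It is nonzero.} By (b), we can pick $u$ in a factor indexed by $A$ and $u'$ in a factor indexed by $A'$, with $\sigma(u)=1$ and $\sigma(u')=-1$. By (a), $u+u'$ is the class of some $f\in V_{r-1}$. This $f$ vanishes in the factors indexed by $B$, so it lies in $\fb_{r-1}$. Moreover, $\sigma(\varepsilon f)=\sigma(u)=1$.

\medskip
\noindent\textsc{It kills the forms.} Let $f\in\fb$ be a form of degree $\le r-1$, and put $v=\sigma(\varepsilon f)\in F$. Set
\[J=\bigcap_{i\in A}Q_i,\qquad J'=\bigcap_{i\in A'}Q_i,\qquad \fh=P\cap(J+J').\]
As no edge joins $A$ to $A'$, we have $\dim P/\fh=\dim S/(J+J')\le d-2$. So $\fh T$ has height $\ge2$.

Take any nonzero homogeneous $h\in\fh$, and write $h=g+g'$, where $g\in J$ and $g'\in J'$ are homogeneous of the same degree as $h$. Then
\[h\,\varepsilon f=g'f\quad\text{in }R_F,\]
because $h=g'$ in the factors indexed by $A$, while both sides vanish in those indexed by $A'$ or $B$. Hence $hv=\sigma(g'f)$ belongs to $T$. No prime of height one in $T$ contains all such $h$, and $T$ is normal; so $v\in T$. But $hv$ is homogeneous of degree $\deg h+\deg f-r<\deg h$, and $T$ is zero in negative degrees. Therefore $v=0$.
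\end{proof}

We can now prove the Main Theorem in its weighted form, cf.~\cite[Theorem 4.8]{BBV} and \cite[Theorem 2.1]{DV}.

\begin{theorem}\label{thm:weights}
Let $X$ be arithmetically Gorenstein, with $\reg X=r+1$. Either put $w_i=\reg X_i$ for all $i$, or assume that $X$ is reduced and put $w_i=\deg X_i$ for all $i$. Then
\begin{compactenum}[\rm (1)]
\item $\sum_{i\in B}w_i\ge r$ for every set $B$ that disconnects $G(X)$;
\item $w_1+\dots+w_s\ge r+1$.
\end{compactenum}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:components}, there is an admissible $T$ over which each $\fq_i$ is $w_i$-liftable. If $\sum_{i\in B}w_i\le r-1$, then $\prod_{i\in B}\fq_i$ is $(r-1)$-liftable by Corollary \ref{cor:product}. So $B$ does not disconnect $G(X)$, by Proposition \ref{prp:key}. If $w_1+\dots+w_s\le r$, then $IF[z]=\fq_1\cdots\fq_s$ is $r$-full. This says that $V_{r-1}$ maps onto $R_F$, against (a) and (b).
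\end{proof}

\begin{corollary}\label{cor:main}
In the situation of Theorem \ref{thm:weights}, suppose that all $w_i$ are at most $w$, and put $k=\lfloor\frac{r+w-1}{w}\rfloor$. Then $G(X)$ is $k$-connected. If $w$ divides $r$, then $G(X)$ has at least $k+1$ vertices.
\end{corollary}

\begin{proof}
Note that $k=\lceil r/w\rceil$. By Theorem \ref{thm:weights}, a disconnecting set has at least $r/w$ elements, and $s>r/w$.
\end{proof}

The choices $w=r'$ and $w=D$ give parts (A) and (B) of the Main Theorem.

\section*{Appendix}

Here we prove Lemma \ref{lem:components}, part (2), when $\K$ is imperfect of characteristic $p$. Let $k=\K(\xi,\eta)$, where $\xi_1,\dots,\xi_d,\eta_1,\dots,\eta_d$ are indeterminates. Embed $P$ in $T=k[y]=k[y_1,y_2]$ by $x_i\mapsto\xi_iy_1+\eta_iy_2$. The generic line of $\PP^{d-1}$ misses every subscheme of codimension $\ge2$ defined over $\K$, so $T$ is admissible.

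The field $F=k(y)=\K(x)(\eta,y)$ is purely transcendental over $\K(x)$, so each $\fq_i$ is a maximal ideal. The coordinates of its zeros are roots of the monic forms $g_j$. By \eqref{eq:sep}, they are separable over $\K'(x)$ for some finite purely inseparable extension $\K'$ of $\K$. So it remains to apply the next lemma, with $\ell=k\K'$.

\begin{lemmaA}
Let $\ell/k$ be a finite purely inseparable extension in characteristic $p$, and let $F=k(y_1,y_2)$. Let $\alpha=(\alpha_1,\dots,\alpha_c)$, where each $\alpha_j$ is a root of a monic form in $k[y][z_j]$ and is separable over $\ell(y)$. Then the ideal $\fm\subset F[z]$ of $\alpha$ is $e$-liftable over $k[y]$, where $e=[F(\alpha):F]$.
\end{lemmaA}

\begin{proof}
The images of $V_0\subset V_1\subset\cdots$ in $F[z]/\fm$ grow strictly until they fill it, so $\fm$ is $e$-full. To find the forms we use the following observation.

\smallskip
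\noindent$(*)$ Let $T'\supset k[y]$ be an $\NN$-graded domain with a finite homogeneous basis over $k[y]$, and let $F'$ be its fraction field. Expanding in this basis, any form of degree $\le e$ in $\fm F'[z]$ is a $T'$-combination of forms of degree $\le e$ in $\fm$. In particular, if $\fm F'[z]$ is $e$-liftable over $T'$, then $\fm$ is $e$-liftable over $k[y]$.
\smallskip

We argue by induction on $[\ell:k]$. If $\ell=k$, adjoin roots and normalize, as in the perfect case of Lemma \ref{lem:components}. This yields a $T'$ over which $\fm F'[z]$ is $e$-liftable. Being normal of dimension two, $T'$ is Cohen--Macaulay, hence free over $k[y]$. So $(*)$ applies.

If $\ell\ne k$, pick $\theta\in\ell\setminus k$ with $\theta^p\in k$, and set $T'=k(\theta)[y]$, $F'=F(\theta)$. By induction, the ideal $\fn\subset F'[z]$ of $\alpha$ is $e'$-liftable over $T'$, where $e'=[F'(\alpha):F']$. If $\theta\notin F(\alpha)$, then $e'=e$ and $\fn=\fm F'[z]$, and $(*)$ applies again. So assume that $\theta=q(\alpha)$ for some $q\in F[z]$. Then $e=pe'$ and $\fn=\fm F'[z]+(\theta-q)$. Since $(\theta-q)^p\in\fm$, we have $\fn^p\subset\fm F'[z]$.

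Let $\tau\colon V_e\to F$ be a linear map that kills all forms of degree $\le e$ in $\fm$. We must show that $\tau(\fm_e)=0$. By Corollary \ref{cor:product}, $\fn^p$ is $e$-liftable over $T'$; so by $(*)$, the $F'$-linear extension of $\tau$ kills $(\fn^p)_e$. Hence $\tau$ extends to an $F'$-linear map $\tau\colon F'[z]\to F'$ that kills $\fn^p$.

Let $\partial$ be the $F[z]$-linear derivation of $F'[z]$ with $\partial\theta=1$. We claim that $\partial\tau=\tau\partial$. The map $\partial\tau-\tau\partial$ is $F'$-linear, and it kills the monomials of degree $\le e$, on which $\tau$ takes values in $F$. It also kills the ideal
\[\fc=\fn^{p+1}+(g^p : g\in\fn),\]
because $\fc$ and $\partial\fc$ lie in $\fn^p$. So it is enough to see that, for a fixed monomial order, every monomial $z^\beta$ outside the initial ideal of $\fc$ has degree $\le e$. Let $z_j^{a_j}$ be the least power of $z_j$ in the initial ideal of $\fn$. Counting the smaller powers gives $\sum(a_j-1)\le e'-1$. The integers $n_j=\lfloor\beta_j/a_j\rfloor$ satisfy $\sum n_j\le p$ and $n_j\le p-1$, by the definition of $\fc$. The claim follows, since
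\[\sum\beta_j\ \le\ \sum n_j+\sum(n_j+1)(a_j-1)\ \le\ p+p(e'-1)=e .\]

Finally, let $f\in\fm_e$. Then $(\theta-q)^{p-1}f$ lies in $\fn^p$, so
\[(p-1)!\;\tau(f)=\tau\,\partial^{p-1}\big((\theta-q)^{p-1}f\big)=\partial^{p-1}\,\tau\big((\theta-q)^{p-1}f\big)=0.\qedhere\]
\end{proof}

\end{document}
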